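\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TP}{\mathbb{TP}}

\begin{document}

\title{Tropical secant varieties of Veronese linear spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Develin described the tropical secant varieties of a linear space by a covering condition on regular subdivisions. We solve the resulting covering problem for the linear spaces of Veronese embeddings, in every dimension and every degree $d\ge 15$: all their tropical secant varieties have the expected dimension. This tropical Alexander--Hirschowitz theorem was suggested by Draisma, and was known up to dimension three. For $6\le d\le 14$ we obtain the dimensions up to an absolute additive constant. The exact answer for $3\le d\le 14$ remains open.
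\end{abstract}

\maketitle

\section{Introduction}

We work with the tropical sum $a\oplus b=\min(a,b)$ and the tropical projective space $\TP^{m-1}=\RR^m/\RR(1,\ldots,1)$. For an ordinary linear space $L\subset\TP^{m-1}$, the {\em $k$-th tropical secant variety} is
\[
S^k(L)=\{v_1\oplus\cdots\oplus v_{k+1}\mid v_i\in L\}.
\]
Let $V_L$ be the configuration of columns of a matrix whose rows span $L$. Develin's main theorem \cite[Theorem 2.1]{De} says that $x\in S^k(L)$ exactly when $V_L$, lifted to the heights $x$, can be covered by $k+1$ upper facets. This criterion does not tell us which covers exist, so it does not by itself give the dimension of $S^k(L)$. Develin treats the dimension when $V_L$ is in general position \cite[Proposition 2.4]{De}, and the configurations of the classical toric varieties are far from that. Later work on these complexes includes \cite{CL,HJ}.

In this paper, $V_L$ is the set $A(N,d)$ of exponent vectors of monomials of degree $d$ in $x_1,\ldots,x_N$. It has $a(N,d)=\binom{N+d-1}{d}$ points. The corresponding space $L_{N,d}$ is the logarithmic image of the $d$-th Veronese embedding of $\PP^{N-1}$. Counting parameters gives
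\begin{equation}\label{expected}
\dim S^k(L_{N,d})\le \min\{(k+1)N,\ a(N,d)\}-1,
\end{equation}
and we call the right side the {\em expected dimension}.

Draisma \cite{Dr} proved that $\dim S^k(L)$ is at most the dimension of the ordinary $k$-th secant variety of the associated toric variety. Equality in \eqref{expected} therefore implies the corresponding case of the Alexander--Hirschowitz theorem \cite{AH}. There is no general implication in the other direction; see Section~\ref{examples}. Draisma settled $N=3$ and suggested that the tropical argument might extend to all Veronese embeddings. Brannetti treated $N=4$ (see \cite{Br} and the introduction of \cite{BD}), and Baur and Draisma \cite{BD} treated the other homogeneous varieties of dimension at most three. For general $N$, the best earlier result we know is due to Laface, Massarenti and Rischter \cite[Theorems 2.13 and 2.18]{LMR}. It gives equality in \eqref{expected} when
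\[
(k+1)N\le \frac{d}{N+d-1}\,a(N,d).
\]
For fixed $d$, this is a vanishing fraction of the range of $k$ as $N$ grows. We obtain the whole range, for all $N$, once $d\ge15$.

In Section~\ref{main}, we state our results and reduce them to the construction of partitions. In Section~\ref{borel}, we show how to cut simplices from Borel sets of monomials. Section~\ref{plane} treats the plane, and Section~\ref{step} carries out an induction on $N$. This induction works layer by layer, in the spirit of the Horace method of Alexander and Hirschowitz. In Section~\ref{low}, we turn to lower degrees. We close with examples in Section~\ref{examples} and an application to Barvinok rank in Section~\ref{barvinok}.

\section{Tropical secant complexes of Veronese spaces}\label{main}

In this section, we state the main theorem, which provides the most economical cover that Develin's criterion could allow.

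\begin{thm}\label{thm-main}
Let $d\ge15$ and $N\ge2$, and write $a(N,d)=qN+r$ with $0\le r<N$. There is a height vector on $A(N,d)$ for which $A(N,d)$ is the disjoint union of the vertex sets of $q$ simplicial upper facets and of one simplicial upper face with $r$ vertices. For every $k\ge0$,
\[
\dim S^k(L_{N,d})=\min\{(k+1)N,\ a(N,d)\}-1.
\]
\end{thm}

In lower degrees we prove the following.

\begin{thm}\label{thm-low}
{\rm (a)} There is an absolute constant $c$ such that, for all $d\ge6$ and all $N$ and $k$, the dimension of $S^k(L_{N,d})$ is within $c$ of the expected one. It equals the expected one if $(k+1)N\le a(N,d)-c$.

{\rm (b)} For all $d\ge3$, the dimension is the expected one if
\[
(k+1)N\le \frac{Nd}{Nd+N+d}\,a(N,d)-N(N+2d).
\]
\end{thm}

We identify monomials with their exponent vectors. The affine functions on $A(N,d)$ are the linear forms $\sum_l w_l\deg_{x_l}$. The {\em rank} of a subset is its affine dimension plus one, and a {\em basis} is an affinely independent set of $N$ points.

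A partition $X=X_1\sqcup\cdots\sqcup X_m$, with empty parts allowed, is {\em regular} if there are affine functions $f_i$ with $f_i>f_j$ on $X_i$ for all $j\ne i$. For the height vector $\min_i(-f_i)$, each $X_i$ is then the set of points on an upper face. A {\em packing} is a regular partition into bases and one further part, the {\em remainder}. A {\em tiling} is a packing with empty remainder. A {\em cut} of $X$ is a subset $\{p\in X\mid f(p)>0\}$ with $f$ affine. A cut and its complement form a regular partition.

The link with dimension is the following form of Draisma's bound.

\begin{lem}\label{dim}
Suppose that the parts of a regular partition of $A(N,d)$ include $q$ bases and an independent set of $r$ points. Then $\dim S^k(L_{N,d})$ is at least $(k+1)N-1$ for $k<q$, and at least $qN+r-1$ for $k\ge q$.
\end{lem}

\begin{proof}
Keep $k+1$ of the bases in the first case, and all $q+1$ parts in the second. Vary their functions $f_i$ slightly. On the $i$-th part, $\min_j(-f_j)$ remains equal to $-f_i$, and its values there can be varied freely. So the projection of $S^k$ to these coordinates, before dividing by $(1,\ldots,1)$, contains an open set.
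\end{proof}

We use three operations on regular partitions. The first is due to Halupczok and Draisma \cite{BD}. The third is a case of the relation between optimal assignments and power diagrams \cite{AHA}.

\begin{lem}\label{ops}
Let $h$ be an affine function.
\begin{enumerate}
\item[(a)] {\rm (Refinement.)} Replacing a part of a regular partition by a regular partition of that part gives a regular partition.
\item[(b)] {\rm (Gluing.)} Suppose $h\le0$ on $X_-$ and $h\ge0$ on $X_+$. Let $P$ be a part of a regular partition of $X_-$, with $P\cap\{h=0\}=X_+\cap\{h=0\}$. Let $H\subset\{h=0\}$ be a part of a regular partition of $X_+$. Then $H\cup(P\cap\{h<0\})$ and the other parts of both partitions form a regular partition of $X_-\cup X_+$.
\item[(c)] {\rm (Absorption.)} Let $B_1,\ldots,B_u$ be some of the parts of a regular partition of a subset of $\{h=0\}$. Any $u$ points of $\{h=1\}$ can be numbered $p_1,\ldots,p_u$ so that replacing each $B_i$ by $B_i\cup\{p_i\}$ gives a regular partition.
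\end{enumerate}
\end{lem}

\begin{proof}
Throughout, $\epsilon>0$ is small and $K$ is large.

(a) If the part has function $f$ and its subparts have functions $g_j$, use $f+\epsilon g_j$.

(b) Normalize the functions of $P$ and $H$ to be zero, and use zero for the new part. Keep the other functions $f_i$ of the first partition, and replace the other functions $g_j$ of the second by $\epsilon g_j+Kh$. Where $h<0$, these new functions are negative and never win. Where $h>0$, they exceed zero and all the $f_i$. Where $h=0$, some $f_i$ is positive and wins outside $P$, while on $P$ all the $f_i$ are negative and the second partition decides.

(c) Take the functions $f_i$ of the $B_i$ to be generic, and number the points so as to maximize $\sum f_i(p_i)$. The maximizer is unique, so the sum of the numbers $f_i(p_i)-f_j(p_i)$ along any cycle of arrows $i\to j$ is positive. This is the condition for the system $f_i(p_i)+c_i>f_j(p_i)+c_j$, $j\neq i$, to have a solution. Replace $f_i$ by $f_i+(c_i+K)h$.
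\end{proof}

By (a), cutting bases successively from a remainder produces a new packing. By (b), with $P=X_-$, if the remainder of a packing of $X_+$ lies in $\{h=0\}$, we may enlarge it by any points with $h<0$. We call this {\em merging}.

\section{Borel sets}\label{borel}

Bases can be cut from a set until it falls into a hyperplane. In this section, we keep the sets in a class for which that hyperplane is always known.

Call $X\subset A(N,d)$ {\em $m$-stable} if $px_l/x_{l+1}\in X$ whenever $l<m$ and $p\in X$ is divisible by $x_{l+1}$. Call it {\em Borel} if it is $N$-stable. If $x_r$ is the last variable occurring in a Borel set, then the set contains $x_1^{d-1}x_l$ for all $l\le r$, and so has rank $r$.

A cut is {\em $m$-monotone} if it is given by a function $\sum w_l\deg_{x_l}$ with $w_1<\cdots<w_m$. Removing such a cut preserves $m$-stability. For $m=1$ these conditions are empty, and the next lemma is then essentially \cite[Lemma 2.15]{LMR}, credited there to Panov.

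\begin{lem}\label{extend}
Let $X$ be $m$-stable, and let $C$ be an independent $m$-monotone cut of $X$, possibly empty, of smaller rank than $X$. Then $C\cup\{p\}$ is an independent $m$-monotone cut for some $p\in X\setminus C$.
\end{lem}

\begin{proof}
After lowering $m$, we may assume that $x_1,\ldots,x_m$ all occur in $X$. If one of them does not occur in $C$, let $x_l$ be the last such, and put $\phi=\deg_{x_l}$. Otherwise let $\phi$ be any affine function that vanishes on $C$ and is positive somewhere on $X$.

Define $C$ by a generic function $f$ with increasing first $m$ coefficients, and consider $f+t\phi$ as $t$ grows from $0$. At a first time $t_0$ it vanishes at a point $p\in X\setminus C$, and $p$ is unique by genericity. Since $\phi(p)>0$, the set $C\cup\{p\}$ is independent. It is the cut given by $t$ slightly larger than $t_0$.

It remains to check monotonicity. Suppose that the coefficients with indices $i$ and $i+1\le m$ become equal at a time $t_1\le t_0$. Then $\phi$ has a larger coefficient at $i$ than at $i+1$. For either choice of $\phi$, it follows that $x_{i+1}$ divides some $z\in C$. The point $z'=zx_i/x_{i+1}$ lies in $X$, and not in $C$ since $\phi(z')>0$. But $f+t_1\phi$ has the same positive value at $z$ and $z'$. This contradicts the choice of $t_0$.
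\end{proof}

The {\em layer} $X^i$ consists of the points of $X$ with $\deg_{x_N}=i$. We also regard it as a subset of $A(M,d-i)$, where $M=N-1$. Write $X^{\ge i}$ for the union of the layers from $i$ on. A cut of the highest or lowest layer of $X$ is a cut of $X$: add a large multiple of $\pm(\deg_{x_N}-i)$ to its function.

Now consider $R\cup Y$, where $R\ne\emptyset$ and $Y$ lie in adjacent layers, $R$ is the upper one, and $Y$ has rank $M$. By Lemma~\ref{extend}, we can cut a maximal independent set from either layer and extend it to a cut of $R\cup Y$ that is a basis. This gives two kinds of cuts.
\begin{itemize}
\item A {\em fast cut} takes $r=\operatorname{rank}R$ points from $R$ and $N-r$ from $Y$. If $R$ and $Y$ are Borel, we choose it $M$-monotone, so that both stay Borel.
\item A {\em slow cut} takes one point from $R$ and $M$ from $Y$. Its part in $Y$ may be any prescribed independent cut of $M$ points.
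\end{itemize}

\begin{lem}\label{top}
If $X\subset A(N,d)$ is Borel and $i<d$, then $X^{\ge i}$ has a packing whose remainder is a Borel subset of layer $i$.
\end{lem}

\begin{proof}
Dividing $X^{\ge i}$ by $x_N^i$ gives a Borel set. While $x_N$ occurs in it, it has rank $N$, and we can remove an $N$-monotone cut that is a basis.
\end{proof}

The {\em density} of a subset of $A(m,e)$ is its size divided by $a(m,e)$.

\begin{lem}\label{density}
The densities of the layers $X^0,X^1,\ldots$ of a Borel set are nonincreasing. In particular, $X^0$ is at least as dense as $X$.
\end{lem}

\begin{proof}
Regard the layers as subsets of $A(M,d-i)$. If $p\in X^{i+1}$, then $px_l\in X^i$ for all $l\le M$. Give the pair $(p,l)$ the weight $\deg_{x_l}p+1$. The pairs with a given $p$ have total weight $d-i-1+M$. Those with a given product $px_l$ have total weight at most $d-i$. Hence $(d-i-1+M)|X^{i+1}|\le(d-i)|X^i|$, and equality holds for $X=A(N,d)$.
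\end{proof}

\begin{lem}\label{cost}
Let $R\subset A(M,e)$ and $Y$ be Borel sets in adjacent layers, with $R$ the upper one and $e\ge2$. Any sequence of fast cuts takes from $Y$ at most
\[
\frac{M+e}{M(e-1)}\,a(M,e)=\frac{e+1}{M(e-1)}\,a(M,e+1)
\]
points.
\end{lem}

\begin{proof}
When a cut takes $r$ points from $R$, charge $N/r-1$ to each of them. The total charge is the number of points taken from $Y$. Remove the points of $R$ one at a time, labeling each by the size of $R$ just before its removal. A point with label larger than $a(r-1,e)$ belongs to a cut made when $R$ had rank at least $r$. Since $a(r,e)-a(r-1,e)=a(r,e-1)$, the total charge is at most
\[
\sum_{r=1}^M a(r,e-1)\Big(\frac Nr-1\Big).
\]
Finally,
\[
\sum_{r=1}^M\frac{a(r,e-1)}r=\sum_{r=1}^M\frac{a(r+1,e-2)}{e-1}\le\frac{a(M+1,e-1)}{e-1}=\frac{e\,a(M,e)}{M(e-1)}.
\]
Multiplying by $N=M+1$ and subtracting $a(M,e)$ gives the bound.
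\end{proof}

The next proposition shows that most of a dense Borel set can be cut into bases. The idea is to stop using the last variable freely before it runs out, and from then on to ration it, one point per basis.

\begin{prop}\label{pack}
Let $B\subset A(M,e)$ be Borel, with $M,e\ge2$, and put
\[
\tau=\frac{M+e}{Me+M+e}.
\]
One can cut $n$ bases of $A(M,e)$ successively from $B$ in each of the following cases.
\begin{enumerate}
\item[(a)] $|B|-Mn\ge a(M-1,e)$.
\item[(b)] $|B|-Mn\ge\tau a(M,e)+M(M+2e)$, and $B$ contains at least $\tau a(M,e-1)$ monomials divisible by $x_M$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (a), use $M$-monotone cuts. Before each one, the set has more than $a(M-1,e)$ points, so $x_M$ occurs in it.

In case (b), let $t$ be the number of cuts still to be made. Let $B_l$ be the part of the current set that involves only $x_1,\ldots,x_l$. We maintain an index $j$, initially $M$, such that:
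\begin{enumerate}
\item[(i)] $B_j$ is Borel, and the number $\gamma$ of its monomials with $\deg_{x_j}=1$ is at least $\tau\beta$, where $\beta=a(j-1,e-1)$;
\item[(ii)] $Mt\le|B_j|-\tau a(j,e)-j(j+2e)$;
\item[(iii)] $|B_l\setminus B_{l-1}|\ge t$ for $j<l\le M$.
\end{enumerate}
At the start, (i) follows from Lemma~\ref{density}, applied to the monomials divisible by $x_M$. Note that (ii) forces $j\ge3$ as long as $t>0$.

Suppose $t>0$ and $\gamma\ge\tau\beta+j$. Then $B_j$ has rank $j$, so it has an independent $j$-monotone cut of $j$ points. By Lemma~\ref{extend} and (iii), extend it successively to $B_{j+1},\ldots,B_M$, adding one point of each $B_l\setminus B_{l-1}$. Removing this basis preserves (i)--(iii).

Suppose instead that $t>0$ and $\gamma<\tau\beta+j$. We claim that $j$ can be replaced by $j-1$. By Lemma~\ref{density},
\[
|B_j\setminus B_{j-1}|\le\frac\gamma\beta\,a(j,e-1)
\le\tau a(j,e-1)+\frac{j(j+e-2)}{j-1}.
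\]
The last fraction is at most $2j-1+2e$, which gives (ii) for $j-1$. It follows that
\[
Mt\le(1-\tau)a(j-1,e)=(1-\tau)\frac{j+e-2}{e}\,\beta\le(1-\tau)\frac{M+e}{e}\,\beta=M\tau\beta .
\]
So $t\le\gamma$, which gives (iii). Finally, replacing $x_j$ by $x_{j-1}$ in the monomials counted by $\gamma$ gives $\gamma\ge\tau a(j-1,e-1)$ distinct monomials of $B_{j-1}$ divisible by $x_{j-1}$. Lemma~\ref{density} now gives (i).

Each step lowers $t$ or $j$, so the process ends with $t=0$.
\end{proof}

\section{The two-dimensional case}\label{plane}

We will prove Theorem~\ref{thm-main} in the following stronger form, which survives the passage to a facet.

\begin{thm}\label{thm-borel}
Let $d\ge15$ and $N\ge3$. If a Borel set $X\subset A(N,d)$ omits at most $N^2$ points, and $N$ divides $|X|$, then $X$ has a tiling.
\end{thm}

In this section we treat $N=3$, where the layers are parallel rows of points.

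\begin{proof}[Proof for $N=3$]
If $X$ omits a point of layer $i$, it omits $x_2^{d-j}x_3^j$ for every $j\ge i$. Thus $d-i+1\le9$, and layers $0,\ldots,4$ are complete. Layer $i$ then has $d+1-i$ points.

From two adjacent rows we can cut the first two points of either row together with the first point of the other. So a row of $g$ points can be exhausted at a cost of between $g/2$ and $(g+3)/2$ points from the row below.

Start with the packing of $X^{\ge4}$ from Lemma~\ref{top}. For $i=3,2,1$, merge layer $i$ into the remainder and exhaust what is left of layer $i+1$. Let $g_i$ be the number of points then left in layer $i$. From $g_4\le d-3$ we get in turn
\[
g_3\ge d/2-2>5,\qquad g_2\le d-4,\qquad (d+1)/2\le g_1\le d.
\]
Now merge layer $0$, which has $b=d+1$ points. Since $3$ divides $b+g_1$, the numbers $(2b-g_1)/3$ and $(2g_1-b)/3$ are nonnegative integers. That many cuts of the two kinds exhaust both rows.
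\end{proof}

\section{The induction step}\label{step}

Our goal is to pack $X$ so that the remainder consists of almost all of layer $0$ and a prescribed number of points of layer $1$. A tiling of the part in layer $0$ can then absorb those points.

Let $M\ge3$, $N=M+1$, $d\ge6$ and $e=d-1$. With $\tau$ as in Proposition~\ref{pack}, put
\[
a_i=a(M,d-i),\qquad \delta=M(M-1),\qquad \lambda_i=\frac{M+d-i}{M(d-i-1)},
\]
\[
\omega=\begin{cases}a(M-1,e)&\text{if }M\le5,\\ \tau a_1+M(M+2e)&\text{if }M\ge6,\end{cases}
\qquad \theta=\omega+M(M-1)(M-2).
\]
Call $(M,d)$ {\em admissible} if
\begin{align}
N^2M/(M+d-2)&\le\delta,\label{I1}\\
\delta+\lambda_3a_3&<a_3,\label{I2}\\
2\delta+\lambda_2a_2&\le 2a_2/3,\quad\text{and $\tau\le1/3$ if $M\ge6$},\label{I3}\\
M(a_2-\delta-\lambda_3a_3)&\ge a_1,\label{I4}\\
a_1-2\delta-\lambda_2a_2&\ge a_0/M+\delta.\label{I5}
\end{align}

\begin{prop}\label{key}
Let $(M,d)$ be admissible, and let $X\subset A(N,d)$ be a Borel set omitting at most $N^2$ points. Let $v$ and $u$ be integers with
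\[
0\le v<M,\qquad \theta\le u\le a_0/M,\qquad |X^0|-v+u\equiv|X|\pmod N.
\]
Then $X$ has a packing with remainder $Y\cup H$, where $H\subset X^1$ has $u$ points and $Y\subset X^0$ is a Borel set of $|X^0|-v$ points that omits at most $M^2$ points of $A(M,d)$.
\end{prop}

\begin{proof}
By Lemma~\ref{density} applied to $X^{\ge i}$, layer $i$ omits at most $N^2M/(M+d-i)$ points. For $i\le2$ this is at most $\delta$, by \eqref{I1}. We will repeatedly use that a Borel subset of layer $i$ omitting fewer than $a_{i+1}$ points involves $x_M$, and so has rank $M$.

\smallskip
{\em Step 1: the bottom two layers.} Make $v$ fast cuts in $X^0\cup X^1$. Each takes $M$ points of layer $1$ and one point of layer $0$, because layer $1$ never omits more than $2\delta<a_2$ points. Call the remainder $Y\cup Z$, with $Y$ in layer $0$ and $Z$ in layer $1$. Both are Borel, $Y$ omits at most $\delta+v\le M^2$ points, and $Z$ omits at most $2\delta$.

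By gluing along layer $1$, it now suffices to find a packing of $Z\cup X^{\ge2}$ whose remainder is a set of $u$ points of $Z$.

\smallskip
{\em Step 2: the upper layers.} Take the packing of $X^{\ge3}$ from Lemma~\ref{top} and merge $X^2$ into its remainder. Exhaust layer $3$ by fast cuts. By Lemma~\ref{cost} and \eqref{I2}, layer $2$ keeps rank $M$ throughout. The new remainder is a Borel subset $R$ of layer $2$ with $|R|\ge a_2-\delta-\lambda_3a_3$. Merge $Z$ into it.

\smallskip
{\em Step 3: approximate balance.} From now on $R$ and $Z$ denote what is currently left in layers $2$ and $1$. Put $g=|R|$, $b=|Z|$ and
\[
\sigma=\frac{Mg-b+u}{N}.
\]
Only bases have been removed, so $b+g\equiv|X|-|Y|\equiv u\pmod N$. Thus $\sigma$ is an integer, and $\sigma\ge0$ by \eqref{I4}. A fast cut taking $r$ points from $R$ lowers $\sigma$ by $r-1\le M-1$.

Make fast cuts as long as $\sigma\ge M-1$. By Lemma~\ref{cost}, the set $Z$ never omits more than $2\delta+\lambda_2a_2$ points. By \eqref{I3}, it keeps at least a third of the monomials divisible by $x_M$, and in particular has rank $M$. By \eqref{I5}, we have $b\ge u+\delta$, so that $Mg=N\sigma+b-u>0$. Hence the cuts can be made, and since each lowers $g$, we arrive at $0\le\sigma\le M-2$.

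Fix these values of $g$, $b$ and $\sigma$, and put $n=g-\sigma$. Then
\[
Mn=b-u+\sigma,\qquad b+g-Nn=u.
\]
Since $b-u\ge\delta\ge(M-1)\sigma$, we have $n\ge\sigma$. Our task is to exhaust $R$ with exactly $n$ more cuts.

\smallskip
{\em Step 4: slow cuts.} Let $n'=n-\sigma+(M-1)(M-2)$. Then
\[
b-Mn'=u+(M-1)\sigma-M(M-1)(M-2)\ge\omega.
\]
By Proposition~\ref{pack}, using (a) if $M\le5$ and (b) if $M\ge6$, we can cut $n'$ independent sets of $M$ points successively from $Z$. Carry out only the first $n-\sigma$ of these cuts, extending each to a slow cut of $R\cup Z$.

Now $|R|=2\sigma$, and $\sigma$ cuts remain to be made. Moreover $Z$ still contains $(M-1)(M-2)$ disjoint sets of rank $M$. Before the last of the remaining cuts, at most $M(M-3)<(M-1)(M-2)$ further points leave $Z$. So $Z$ keeps rank $M$, and both fast and slow cuts remain available. We no longer need $R$ or $Z$ to be Borel.

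\smallskip
{\em Step 5: exact balance.} Let $t$ be the number of cuts still to be made, let $s=|R|-t$, and let $r$ be the rank of $R$. Initially $t=s=\sigma$. A slow cut leaves $s$ unchanged, while a fast cut lowers it by $r-1$.

As long as $s>0$ and $r\le s+1$, make a fast cut. Here $|R|\ge2$, so $r\ge2$, and the inequality $t\ge s$ is preserved. If we reach $s>0$ and $r>s+1$, make slow cuts instead. Each lowers $r$ by at most one, so at some moment $r=s+1$. At that moment $t=|R|-s\ge1$, and one fast cut makes $s=0$.

Once $s=0$, the remaining $t$ slow cuts exhaust $R$. We have made $n$ cuts since Step 3, so exactly $u$ points of $Z$ remain.
\end{proof}

It remains to check the numerical conditions. For $M\ge6$, the relation $a_0=a_1(M+e)/(e+1)$ gives
\begin{equation}\label{slack}
\frac{a_0}M-M-\theta=\frac{a_0}{M(M+1+M/e)}-M\big((M-1)^2+2d\big).
\end{equation}

\begin{lem}\label{numbers}
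If $d\ge15$ and $M\ge3$, then $(M,d)$ is admissible and $\theta\le a_0/M-M$.
\end{lem}

\begin{proof}
Condition \eqref{I1} follows from $(M+1)^2\le(M-1)(M+13)$. Next,
\[
a_1\ge a_2\ge a_3\ge a(M,12)\ge15\delta .
\]
The last inequality reads $91\ge90$ for $M=3$, and it persists because $(M+12)/M\ge(M+1)/(M-1)$. We also have $\lambda_2\le4/9$ and $\lambda_3\le5/11$, and $\tau<1/M+1/e<1/3$ for $M\ge6$. These give \eqref{I2} and \eqref{I3}.

For \eqref{I4}, we have
\[
\lambda_3a_3=\frac{(d-2)a_2}{M(d-4)}\le\frac{13}{33}a_2 .
\]
So the left side of \eqref{I4} is at least $Ma_2/2$, whereas $a_1/a_2=1+(M-1)/(d-1)\le M/2$. For \eqref{I5}, add the inequalities
\[
\lambda_2a_2=\frac{(d-1)a_1}{M(d-3)}\le\frac7{18}a_1,\qquad \frac{a_0}M\le\frac25a_1,\qquad 3\delta\le\frac15a_1 .
\]

Now consider $\theta$. For $d=15$ and $M=3,4,5$, the values of $\theta+M$ are $24$, $148$, $745$, and the values of $a_0/M$ are $136/3$, $204$, $3876/5$. For these $M$, both $a_0$ and
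\[
\frac{a_0}{a(M-1,d-1)}=\frac{(M+d-1)(M+d-2)}{(M-1)d}
\]
increase with $d\ge15$, so the inequality persists.

For $M\ge6$, by \eqref{slack} we need
\[
a(M,d)\ge M^2\big((M-1)^2+2d\big)\Big(M+1+\frac M{d-1}\Big).
\]
At $(M,d)=(6,15)$ the left side is $15504$ and the right side is less than $14709$. Raising $M$ by one, with $d=15$, multiplies the left side by $1+15/M$. It multiplies the three factors on the right by at most the second, third and first powers of $1+1/M$, and $(1+1/M)^6\le1+15/M$ for $M\ge6$. Raising $d$ by one multiplies the left side by $1+(M-1)/(d+1)$ and the right side by at most $1+1/d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-borel}]
Let $N=M+1\ge4$, and write $|X^0|=Mu+v$ with $0\le v<M$. As in the proof of Proposition~\ref{key}, $X^0$ omits at most $\delta$ points. Hence $a_0/M-M\le u\le a_0/M$. Also $|X^0|-v+u=Nu\equiv|X|\pmod N$.

By Lemma~\ref{numbers} and Proposition~\ref{key}, the set $X$ has a packing with remainder $Y\cup H$, where $|Y|=Mu$ and $|H|=u$. By induction, $Y$ is tiled by $u$ bases of $A(M,d)$. By absorption, each of them takes one point of $H$ and becomes a basis of $A(N,d)$. Refinement gives a tiling of $X$.
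\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
For $N=2$, cut off consecutive pairs of points. For $N\ge3$, use Lemma~\ref{extend} to remove an independent $N$-monotone cut of $r$ points from $A(N,d)$, and tile the rest by Theorem~\ref{thm-borel}. The resulting regular partition gives the required height vector. The dimension follows from Lemma~\ref{dim} and \eqref{expected}.
\end{proof}

\section{Lower degrees}\label{low}

For $d\ge6$, the induction step still works when $M$ is large. We lack only a starting point, and we supply one by giving up a bounded number of points.

\begin{proof}[Proof of Theorem~\ref{thm-low}]
Part (b) follows from Proposition~\ref{pack}(b), applied to $B=A(N,d)$, and Lemma~\ref{dim}.

For (a), by Theorem~\ref{thm-main} we may fix $d$ with $6\le d\le14$. As $M\to\infty$, we have $a_i\sim M^{d-i}/(d-i)!$ and $\delta=o(a_3)$, while $\lambda_2\to1/(d-3)$, $\lambda_3\to1/(d-4)$ and $\tau\to1/d$. So $(M,d)$ is admissible for large $M$. The quantity \eqref{slack} tends to infinity, since $d-2>3$.

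Choose $M_0\ge6$ so that, for all $M\ge M_0$, the pair $(M,d)$ is admissible and \eqref{slack} is at least $1$. Put $s_{M_0}=a(M_0-1,d)$ and $c_0=s_{M_0}/M_0$. Choose $M_1\ge M_0$ so that \eqref{slack} is at least $c_0$ for $M\ge M_1$. Define
\[
s_{M+1}=\begin{cases}s_M+\lfloor s_M/M\rfloor&\text{if }M_0\le M<M_1,\\ s_M&\text{if }M\ge M_1.\end{cases}
\]
This sequence is bounded. It satisfies $s_M\le c_0M\le a(M,d)-M^2$; the second inequality holds at $M_0$, and $a(M,d)/M-M$ increases with $M$.

We claim the following for $N\ge M_0$. If a Borel set $X\subset A(N,d)$ omits at most $N^2$ points and $|X|\equiv s_N\pmod N$, then $X$ has a regular partition into bases and further parts containing $s_N$ points in all.

For $N=M_0$, use Proposition~\ref{pack}(a). For $N=M+1>M_0$, write $|X^0|=Mw+s_M+v$ with $0\le v<M$. Then $w\ge0$. Put $u=w+s_N-s_M$. We have
\[
\frac{a_0}M-M-\frac{s_M}M+s_N-s_M\ \le\ u\ \le\ \frac{a_0}M,
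\]
and the lower bound is at least $\theta$ by the choice of $M_0$ and $M_1$. Moreover $|X^0|-v+u=Nw+s_N$. So Proposition~\ref{key} gives a packing with remainder $Y\cup H$. Cut off $s_N-s_M$ points of $H$, partition $Y$ by induction, and let its $w$ bases absorb the rest of $H$. This proves the claim.

Finally, remove from $A(N,d)$ an independent $N$-monotone cut of $r<N$ points, where $r\equiv a(N,d)-s_N\pmod N$, and apply the claim. Lemma~\ref{dim} applies with $qN+r=a(N,d)-s_N$, which proves (a) for $N\ge M_0$. Enlarging $c$ takes care of the finitely many smaller $N$.
\end{proof}

\section{Examples}\label{examples}

Our first example shows that a tropical secant variety can be too small even when the ordinary one has the expected dimension. Take the columns of
\[
\begin{pmatrix}0&1&3&1&0&0\\0&0&0&2&3&1\end{pmatrix},
\]
a triangle with one point inside each edge. If a line splits these points into two triples, one triple is collinear. So the ranks of the two sides of a line always add up to at most $5$, and $S^1(L)$ has dimension at most $4$. The associated toric surface has degree $9$ and is not a cone. By Severi's theorem \cite{Se}, a nondegenerate surface in $\PP^5$ whose secant lines do not fill the space is a cone or the quartic Veronese surface. So the ordinary secant variety has dimension $5$.

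Some restriction on the degree is necessary in Theorem~\ref{thm-main}. By Draisma's inequality, its conclusion fails in the Alexander--Hirschowitz exceptions: $d=2$ with $N\ge3$, and
\[
(N,d)=(3,4),\ (4,4),\ (5,4),\ (5,3).
\]
One would like to know that these are the only failures, and we have not proved this. The threshold $15$ comes from the estimates in Lemma~\ref{numbers}, and we have no reason to think it is sharp. For $6\le d\le14$ and large $N$, Theorem~\ref{thm-low}(a) leaves only the values of $k$ with $(k+1)N>a(N,d)-c$, where the dimension is within $c$ of the ambient one. For $d=3,4,5$, part (b) covers a fraction of the range of $k$ that tends to $d/(d+1)$.

\section{Symmetric Barvinok rank}\label{barvinok}

A symmetric tensor $T$ of order $d$ and size $N$ is a vector indexed by $A(N,d)$. It has {\em tropical rank one} if $T_{i_1\cdots i_d}=y_{i_1}+\cdots+y_{i_d}$ for some $y\in\RR^N$. Its {\em symmetric Barvinok rank} is the least number of such tensors with tropical sum $T$, and is infinite if there is no such expression. For matrices this notion was studied by Cartwright and Chan \cite{CC}. The tensors of rank at most $\rho$ form the preimage of $S^{\rho-1}(L_{N,d})$ in $\RR^{a(N,d)}$, so Theorem~\ref{thm-main} gives the following.

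\begin{cor}
For $d\ge15$, the symmetric tensors of order $d$ and size $N$ with symmetric Barvinok rank at most $\rho$ form a polyhedral set of dimension $\min\{\rho N,a(N,d)\}$. The smallest rank that occurs on an open set is $\lceil a(N,d)/N\rceil$.
\end{cor}

By \cite{AH}, this last number is also the Waring rank of a general complex form of degree $d$ in $N$ variables.

\end{document}
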